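\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\spn}{\operatorname{sp}}
\newcommand{\dom}{\trianglelefteq}
\newcommand{\uX}{\underline{X}}
\newcommand{\uY}{\underline{Y}}
\newcommand{\ra}{\rangle}
\newcommand{\la}{\langle}
\newcommand{\EE}{\mathbb{E}}

\begin{document}

\title{All monogamy relations of the multipartite quantum discord}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A multipartite quantum discord (MQD) based on sequential measurements was introduced in [Phys. Rev. Lett. 124, 110401 (2020)]. It was argued in [Quantum Sci. Technol. 6, 045028 (2021)] to be completely monogamous under a monotonicity assumption, and the assumption was conjectured to hold for all states. In this work we determine, with no assumption, every continuous dimension-independent inequality among the MQDs of the partitions of $n$ ordered parties. The closure of the set of values that these discords take together is an explicit polyhedral cone, and each interior point of the cone is attained by a fully separable state. The cone is defined by nonnegativity and three rules: MQD is (i) monotone under merging adjacent blocks, (ii) monotone under discarding parties from the last block, and (iii) superadditive under splitting the measurement sequence. In addition, we find exactly when the equality of two discords forces a third to vanish. The conjecture fails already for three qubits, and we prove the largest part of complete monogamy that is true.
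\end{abstract}

\section{Introduction}

Quantum discord is the amount of mutual information that is unavoidably lost when one side of a bipartite state is measured~\cite{OZ,HV}. It can be positive on separable states, and it is the best studied of the quantum correlations that do not require entanglement~\cite{Modi}. Two of its extensions to many parties concern us here. The global quantum discord (GQD) of Rulli and Sarandy~\cite{RS} measures all parties independently. The multipartite quantum discord (MQD) of Radhakrishnan \textit{et al.}~\cite{RLB} measures them one after another, each in a basis that may depend on the earlier outcomes, and it reduces to the original discord for two parties.

A basic question about any such quantity is how it can be shared. Discord violates the Coffman--Kundu--Wootters inequality~\cite{CKW,Prabhu}, and under mild conditions so does every bipartite measure that is positive on a separable state~\cite{Streltsov}. This led to bounds in which a multipartite measure controls the discords of the subsystems~\cite{Braga,Liu}. For entanglement, that point of view was developed into the notion of complete monogamy~\cite{GG,GZ}; see Ref.~\cite{Yan} for a recent framework covering other correlations. Guo, Huang and Zhang~\cite{GHZ} applied it to MQD. They proved a number of coarsening inequalities, and their main theorem states that MQD is completely monogamous if it never increases under coarsening. They conjectured that this hypothesis holds. To our knowledge, neither the conjecture nor the question of what other relations MQD obeys has been settled.

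Here we look for all the relations at once, as is done for the von Neumann entropy in the study of the entropy cone~\cite{Pippenger}. We keep the setting of Ref.~\cite{GHZ}, in which the order of the parties is fixed, and attach to each state the vector of its MQDs over all partitions of all subsystems. Our main result, Theorem~\ref{th:cone}, identifies the closure of the set of these vectors for every $n$. We also classify the weighted power inequalities (Theorem~\ref{th:ineq}) and the dis-correlated conditions (Theorem~\ref{th:dis}). These two classifications hold in any fixed local dimensions, and they replace the conditional theorem of Ref.~\cite{GHZ} by necessary and sufficient statements.

The difficult part is to show that no relation has been missed. The states we build for this purpose use several known ideas: the locking of classical correlations by a one-bit key~\cite{DHLST}, whose connection with discord was noted in Ref.~\cite{Boixo}; discrimination with post-measurement information~\cite{BWW}; the BB84 states~\cite{BB84}; and Reed--Solomon codes and secret sharing~\cite{Shamir}. The estimates that we need from these are proved below.

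Section~\ref{s:pre} fixes the notation. Section~\ref{s:frame} defines the cone and collects its basic properties. Section~\ref{s:mono} treats the tripartite case, then the $n$-partite case, and states the main theorem, which is proved in Section~\ref{s:real}. Section~\ref{s:gqd} makes a short comparison with GQD, and Section~\ref{s:con} concludes.

\section{Preliminaries}\label{s:pre}

All systems are finite-dimensional and logarithms are to base two. We write $S$, $H$ and $h$ for the von Neumann, Shannon and binary entropies. The parties $A_1,\dots,A_n$ are identified with the numbers $1,\dots,n$, and are called $A,B,C$ when $n=3$.

\subsection{Quantum discord and its generalization}

A \textit{partition} $X=X_1|\cdots|X_k$ consists of $k\geq2$ nonempty sets of parties, called blocks, with $\max X_j<\min X_{j+1}$. The blocks need not cover all parties. Let $\mathcal P_n$ be the set of partitions. We put $X_{\leq j}=X_1\cup\cdots\cup X_j$, define $X_{<j}$ and $X_{>j}$ likewise, and put $\uX=X_{\leq k}$.

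A \textit{sequential measurement} $M=(M_1,\dots,M_{k-1})$ for $X$ applies a POVM $M_j$ with finitely many outcomes to $X_j$, chosen as a function of the earlier outcomes. We use the same letters for the outcomes. The loss caused by $M$ is
\begin{align}
d_X(\rho,M)&=\sum_{j=1}^{k-1}\big[S(X_{j+1}|M_{\leq j})-S(X_{j+1}|X_{\leq j})\big]\label{d1}\\
&=\sum_{j=1}^{k}S(X_j|M_{<j})-S(\uX).\label{d2}
\end{align}
Every bracket in Eq.~(\ref{d1}) is nonnegative by data processing~\cite{NC}. The MQD~\cite{RLB} is
\[
D_X(\rho)=D_{X_1;\dots;X_k}(\rho)=\min_M d_X(\rho,M),
\]
where each $M_j$ is a von Neumann measurement, that is, a measurement in an orthonormal basis. For fixed dimensions this is the minimum of a jointly continuous function over a compact set, so $D_X$ is continuous in $\rho$. The infimum over all sequential measurements is denoted by $\tilde D_X\leq D_X$. We regard $D(\rho)=(D_X(\rho))_{X\in\mathcal P_n}$ and $\tilde D(\rho)$ as vectors.

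\subsection{Coarser relation and dominance of partitions}

Following Ref.~\cite{GHZ}, $Y$ is \textit{coarser} than $X$, written $X\succ Y$, if it arises from $X$ by discarding blocks, merging blocks, and discarding parties from the last block. We shall need a smaller relation.

\begin{definition}
A partition $Y=Y_1|\cdots|Y_l$ is \emph{dominated} by $X=X_1|\cdots|X_k$, written $Y\dom X$, if $\uY\subseteq\uX$ and each of the sets $Y_{\leq1},\dots,Y_{\leq l-1}$ is of the form $X_{\leq i}$. In this case, if $Y_1=X_{\leq i}$ and $\max\uY\in X_j$, the \emph{span} of $Y$ in $X$ is
\[
\spn_X(Y)=\{i,i+1,\dots,j-1\}.
\]
\end{definition}

We think of $c\in\{1,\dots,k-1\}$ as the \textit{cut} between $X_c$ and $X_{c+1}$. A coarser partition is dominated exactly when no discarded party precedes a party that is still measured. For $X=A|B|C$, the partition $A|B$ has span $\{1\}$ and $AB|C$ has span $\{2\}$, while $A|C$ and $A|BC$ have span $\{1,2\}$. The partition $B|C$ is coarser than $X$ but is not dominated by it.

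For $1\leq i<j\leq k$ we write
\[
X[i,j]=X_{\leq i}|X_{i+1}|\cdots|X_j.
\]

\subsection{Monogamy relation}

In Ref.~\cite{GHZ}, MQD is called \textit{complete} if $D_X\geq D_Y$ whenever $X\succ Y$. It is called \textit{completely monogamous} if, in addition, it satisfies the \textit{dis-correlated condition}
\begin{equation}\label{discor}
D_X(\rho)=D_Y(\rho)\quad\Longrightarrow\quad D_Z(\rho)=0
\end{equation}
for $X\succ Y$ and all $Z$ in a set $\Xi(X-Y)$. This set consists of the partitions coarser than $X$ that do not involve all the subsystems of $Y$. For instance, $\Xi(A|B|C-A|B)$ contains $A|C$ and $B|C$.

\section{Framework: the discord cone}\label{s:frame}

\begin{definition}
The \emph{discord cone} $K_n$ is the set of functions $f:\mathcal P_n\to[0,\infty)$ such that, for every $X=X_1|\cdots|X_k$,
\begin{itemize}
\item[\bf(R1)] $f(X)\geq f(X_1|\cdots|X_iX_{i+1}|\cdots|X_k)$ if $k\geq3$ and $1\leq i<k$;
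\item[\bf(R2)] $f(X)\geq f(X_1|\cdots|X_{k-1}|V)$ if $\emptyset\neq V\subsetneq X_k$;
\item[\bf(R3)] $f(X)\geq f(X[1,i])+f(X[i,k])$ if $1<i<k$.
\end{itemize}
\end{definition}

This is a rational polyhedral cone. Its interior is nonempty, because $f(X)=3^{k+|\uX|}$ satisfies all the inequalities strictly. For MQD, the rules (R1), (R3) and some cases of (R2) appear in Ref.~\cite{GHZ}, and the bipartite case of (R2) is standard. We include the short proof.

\begin{pro}\label{p:valid}
For every state $\rho$, both $D(\rho)$ and $\tilde D(\rho)$ lie in $K_n$.
\end{pro}

\begin{proof}
Sequential measurements on several blocks form one measurement on their union, which is von Neumann if each of them is. So a measurement $M$ for $X$ induces one for each partition on the right of (R1)--(R3), and it is enough to compare losses.

In Eq.~(\ref{d2}), merging $X_i$ with $X_{i+1}$ replaces $S(X_{i+1}|M_{\leq i})$ by $S(X_{i+1}|M_{<i}X_i)$, which is no larger. Discarding $V'=X_k\setminus V$ lowers Eq.~(\ref{d1}) by $S(V'|VM_{<k})-S(V'|VX_{<k})\geq0$. Finally, the first $i-1$ brackets of Eq.~(\ref{d1}) sum to $d_{X[1,i]}$ and the others sum to $d_{X[i,k]}$.
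\end{proof}

The next lemma distributes $f(X)$ over the cuts of $X$, in the manner of a marginal vector in cooperative game theory~\cite{Shapley}. We use the convention $f(X[1,1])=0$.

\begin{lemma}\label{l:weights}
Let $f\in K_n$, and put $w_c=f(X[1,c+1])-f(X[1,c])$ for each cut $c$ of $X$. Then $w_c\geq0$, $\sum_cw_c=f(X)$, and
\[
f(Y)\leq\sum_{c\in\spn_X(Y)}w_c\qquad\text{for all }Y\dom X.
\]
\end{lemma}

\begin{proof}
For $i<j$, rule (R3) applied to $X[1,j]$ gives
\[
w_i+\cdots+w_{j-1}=f(X[1,j])-f(X[1,i])\geq f(X[i,j])\geq0,
\]
the case $i=1$ being trivial. A partition $Y\dom X$ with span $\{i,\dots,j-1\}$ is obtained from $X[i,j]$ by merging adjacent blocks and then discarding parties from the last block. Hence $f(Y)\leq f(X[i,j])$.
\end{proof}

We also need to control mixtures with an error that does not depend on the dimension. The \textit{flagged mixture} of states $\rho_\theta$ with weights $p_\theta$ is the state $\sum_\theta p_\theta\rho_\theta$ in which the local space of each party is the direct sum of its local spaces for the different $\theta$.

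\begin{lemma}\label{l:mix}
Let $\rho=\sum_\theta p_\theta\rho_\theta$. For every sequential measurement $M$ for $X$,
\begin{equation}\label{mix}
-H(p)\leq d_X(\rho,M)-\sum_\theta p_\theta\, d_X(\rho_\theta,M)\leq nH(p).
\end{equation}
If the mixture is flagged, then
\begin{equation}\label{flag}
\sum_\theta p_\theta\tilde D_X(\rho_\theta)=\tilde D_X(\rho)\leq D_X(\rho)\leq\sum_\theta p_\theta D_X(\rho_\theta).
\end{equation}
\end{lemma}

\begin{proof}
Keep $\theta$ in a classical reference register. By Eq.~(\ref{d2}), the difference in Eq.~(\ref{mix}) equals
\[
\sum_{j=1}^kI(X_j:\theta|M_{<j})-I(\uX:\theta),
\]
and each mutual information here lies in $[0,H(p)]$. For a flagged mixture, $I(X_1:\theta)=I(\uX:\theta)=H(p)$. The difference is then nonnegative, and it vanishes if $M_1$ reveals $\theta$. To obtain the upper bounds in Eq.~(\ref{flag}), read $\theta$ and use an optimal, or nearly optimal, measurement for $\rho_\theta$.
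\end{proof}

\section{Monogamy of the multipartite quantum discord}\label{s:mono}

For a party $a$ and a nonempty set $W$ of other parties, define the $n$-qubit state
\[
\chi_{a,W}=\frac12\sum_{\kappa=0}^1|\psi_\kappa\ra\la\psi_\kappa|_a\otimes\bigotimes_{i\in W}|\kappa\ra\la\kappa|_i\otimes\bigotimes_{i\notin W\cup\{a\}}|0\ra\la0|_i,
\]
where $|\psi_0\ra=|0\ra$ and $|\psi_1\ra=|+\ra$. Put $\mu=h(\cos^2\frac\pi8)$ and $\delta=2\mu-1\approx0.20$.

\begin{lemma}\label{l:qubit}
For $\chi_{a,W}$ we have $D_X=\tilde D_X=\delta$ if $a$ lies in a block $X_p$ and $W$ meets $\uX$ but not $X_{\leq p}$. Otherwise $D_X=\tilde D_X=0$. This remains true if the qubits are embedded in larger local spaces.
\end{lemma}

\begin{proof}
If $W$ misses $\uX$, the state on $\uX$ is a product and the loss is zero. Otherwise $S(\uX)=1$. Let $X_r$ be the first block that meets $W$. If $\kappa$ is read from $X_r$, the later blocks contribute nothing to Eq.~(\ref{d2}). If $a\notin X_{<r}$, the earlier blocks are pure and $S(X_r)=1$, so the loss is zero.

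If $a\in X_p$ with $p<r$, the remaining terms give $\mu+H(\kappa|M_{<r})-1$, and $M_{<r}$ acts as a POVM $\{E_m\}$ on $a$. It is known that the minimum of $H(\kappa|M_{<r})$ is $\mu$~\cite{Levitin}, and we recall why. The function $\mathcal E(t)=h\big((1+\sqrt{1-t^2})/2\big)$ is increasing and convex~\cite{Wootters}. The conditional entropy equals $\sum_m\Pr(m)\mathcal E(t_m)$, where
\[
\Pr(m)t_m=\sqrt{\la\psi_0|E_m|\psi_0\ra\la\psi_1|E_m|\psi_1\ra}\geq|\la\psi_0|E_m|\psi_1\ra|.
\]
It is therefore at least $\mathcal E(1/\sqrt2)=\mu$. The eigenbasis of $|\psi_0\ra\la\psi_0|-|\psi_1\ra\la\psi_1|$ attains this value.
\end{proof}

\subsection{The tripartite case}

\begin{pro}\label{p:three}
MQD is not complete, and it violates the dis-correlated condition. Both failures occur for separable three-qubit states.
\end{pro}

\begin{proof}
By Lemma~\ref{l:qubit},
\begin{align*}
\chi_{B,\{A,C\}}:&\qquad D_{A;B;C}=D_{A;B}=0,\quad D_{B;C}=\delta,\\
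\chi_{A,\{B,C\}}:&\qquad D_{A;B;C}=D_{A;B}=D_{A;C}=\delta.\qedhere
\end{align*}
\end{proof}

\begin{remark}
The first state was used in Refs.~\cite{Braga,GHZ} to study GQD. It shows that the hypothesis of the main theorem of Ref.~\cite{GHZ} fails for all $n\geq3$ and all local dimensions at least two. The second state shows that Eq.~(\ref{discor}) also fails among dominated partitions, where monotonicity does hold. The argument in Ref.~\cite{GHZ} infers from a vanishing loss across $AB|C$ that the state is classical on $A$ and $B$, and this state is a counterexample to that step.
\end{remark}

For $n=3$ there are six discords, and the rules (R1)--(R3) reduce to
\begin{equation}\label{three}
D_{A;B;C}\geq D_{A;B}+D_{AB;C},\qquad D_{A;B;C}\geq D_{A;BC}\geq\max\{D_{A;B},D_{A;C}\}.
\end{equation}
Theorem~\ref{th:cone} below implies that any six positive numbers satisfying these inequalities strictly are the discords of some state. In particular, $D_{B;C}$ is unconstrained by the other five.

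\subsection{The $n$-partite case}

Two choices of $a$ and $W$ decide all the questions in this subsection.

\begin{lemma}\label{l:witness}
Let $X\in\mathcal P_n$.
\begin{itemize}
\item[(a)] If $Y$ is not dominated by $X$, some state $\chi_{a,W}$ has $D_X=0$ and $D_Y=\delta$.
\item[(b)] For each cut $c$ of $X$ there is a state $\chi_{a,W}$ such that, for all $Y\dom X$, $D_Y=\delta$ if $c\in\spn_X(Y)$ and $D_Y=0$ otherwise.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Suppose that some party of $\uY$ is outside $\uX$. Choose $a<a'$ in different blocks of $Y$, one of the two being that party, and take $W=\{a'\}$.

Otherwise some $Y_{\leq j}$ with $j<l$ is not of the form $X_{\leq i}$. Take $a=\max Y_{\leq j}$ and let $W$ be the complement of $Y_{\leq j}$. If $a\in X_p$, then $Y_{\leq j}\subsetneq X_{\leq p}$, so $W$ meets $X_{\leq p}$. In both cases Lemma~\ref{l:qubit} gives the stated values.

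(b) Take $a=\min\uX$ and $W=\{i:i>\max X_c\}$, and apply Lemma~\ref{l:qubit}.
\end{proof}

In the next two theorems the local dimensions are fixed, arbitrary, and at least two.

\begin{theorem}\label{th:ineq}
Let $\alpha\geq1$ and $\lambda_Y\geq0$. The inequality
\begin{equation}\label{power}
D_X^\alpha\geq\sum_{Y\in\mathcal P_n}\lambda_YD_Y^\alpha
\end{equation}
holds for all states if and only if $\lambda_Y=0$ for every $Y$ not dominated by $X$, and
\[
\sum_{Y\dom X:\ c\in\spn_X(Y)}\lambda_Y\leq1\qquad\text{for every cut $c$ of $X$.}
\]
In particular, $D_X\geq D_Y$ holds for all states if and only if $Y\dom X$.
\end{theorem}

\begin{proof}
The two conditions are necessary by parts (a) and (b) of Lemma~\ref{l:witness}. For the converse, apply Lemma~\ref{l:weights} to $f=D(\rho)$. For $Y\dom X$ it gives $D_Y\leq D_X$, and so
\[
D_Y^\alpha\leq D_X^{\alpha-1}\sum_{c\in\spn_X(Y)}w_c.
\]
Multiply by $\lambda_Y$, sum over $Y$, and use $\sum_cw_c=D_X$.
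\end{proof}

The criterion does not involve $\alpha$. Thus raising MQD to a higher power never repairs a false inequality of the form~(\ref{power}).

\begin{theorem}\label{th:dis}
Let $Y\dom X$ and $Z\in\mathcal P_n$. The following are equivalent:
\begin{itemize}
\item[(i)] every state with $D_X=D_Y$ has $D_Z=0$;
\item[(ii)] $Z\dom X$ and $\spn_X(Y)\cap\spn_X(Z)=\emptyset$;
\item[(iii)] $D_X\geq D_Y+D_Z$ for every state.
\end{itemize}
\end{theorem}

\begin{proof}
Theorem~\ref{th:ineq} shows that (ii) implies (iii), and (iii) clearly implies (i). Suppose that (ii) fails. If $Z$ is not dominated by $X$, Lemma~\ref{l:witness}(a) gives a state with $D_Z=\delta$ and $D_X=0$, hence also $D_Y=0$. If the two spans share a cut, Lemma~\ref{l:witness}(b) gives a state with $D_X=D_Y=D_Z=\delta$.
\end{proof}

That is, MQD becomes complete and completely monogamous, unconditionally and with exponent one, once coarsening is replaced by dominance and $\Xi(X-Y)$ by the set described in (ii). Neither replacement can be enlarged.

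\begin{remark}
If neither of $X,Y$ dominates the other, Eq.~(\ref{discor}) fails for every $Z$ in some dimension. Take a state $\chi_{a,W}$ with $D_Z=\delta$. If its values of $D_X$ and $D_Y$ differ, Lemma~\ref{l:witness}(a) supplies a state in which these two values are exchanged. By Eq.~(\ref{flag}), the equal flagged mixture has $D_X=D_Y=\delta/2$ and $D_Z\geq\delta/2$.
\end{remark}

\subsection{All the relations}

The theorems above bound a single discord from below. They leave open the possibility of upper bounds, of inequalities with several terms on each side, and of other nonlinear relations. Our main result decides all of these. Let $\Sigma_n$ be the set of vectors $D(\rho)$, where $\rho$ ranges over the $n$-partite states of all finite dimensions.

\begin{theorem}\label{th:cone}
For every $n\geq2$,
\[
\operatorname{int}K_n\subseteq\Sigma_n\subseteq K_n,\qquad\text{and hence}\qquad\overline{\Sigma_n}=K_n.
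\]
Every interior point of $K_n$ is attained by a fully separable state. The same statements hold with $\tilde D$ in place of $D$.
\end{theorem}

Consequently, for a continuous function $g$, the relation $g(D(\rho))\geq0$ holds in all dimensions if and only if $g\geq0$ on $K_n$. By Farkas' lemma, every linear inequality valid in all dimensions is a nonnegative combination of (R1)--(R3) and $D_X\geq0$. Also, a continuous inequality valid for all fully separable states is valid for all states.

\begin{remark}\label{r:closure}
The closure cannot be omitted, since $D_{A;BC}=D_{AB;C}=0$ implies $D_{A;B;C}=0$. Indeed, the first equality gives $\rho=\sum_ip_i|i\ra\la i|\otimes\rho_i^{BC}$, and the second makes the operators $\Tr_C[\rho(I\otimes O)]$ commute for all observables $O$ on $C$~\cite{Modi}. These operators are block diagonal in $i$, so each $\rho_i^{BC}$ with $p_i>0$ is classical on $B$, and $D_{A;B;C}=0$.

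On the other hand, the vector with $f(A|B|C)=1$ and all other entries zero lies in $K_3$. So there are separable states with $D_{A;B;C}$ arbitrarily large and the five bipartite discords in the fixed order arbitrarily small. By compactness, their dimensions must be unbounded.
\end{remark}

\section{Realization of the discord cone}\label{s:real}

Theorem~\ref{th:cone} will follow from the next statement.

\begin{pro}\label{p:real}
Let $f\in K_n$ be integer-valued with $F=\max_Xf(X)\geq1$, and let $q\geq nF$ be a prime. For every $\eta>0$ there is a fully separable state $\rho$ such that
\[
f(X)\log q-\eta\leq\tilde D_X(\rho)\leq D_X(\rho)\leq f(X)\log q+\eta\qquad\text{for all }X\in\mathcal P_n.
\]
\end{pro}

The state is classical with high probability, and the parties then share copies of some random symbols. With small probability it contains instead a \textit{test} attached to a partition $Y$. Failing a test is very costly. A measurement for $X$ can pass all tests attached to $Y$ for free unless $Y\dom X$. In that case it must destroy $f(Y)$ of the symbols to pass them. Lemma~\ref{l:weights} allows one set of $f(X)$ destroyed symbols to serve all $Y\dom X$ at once.

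\subsection{The state}

Let $N$ be a large integer. For $b\in\{0,1\}^N$, let $|b\ra_0$ be the computational basis vector of $N$ qubits and $|b\ra_1$ its Hadamard transform. Put $\omega=e^{2\pi i/q}$. The Fourier basis of $m$ systems with $q$ levels is $|\hat x\ra=q^{-m/2}\sum_z\omega^{x\cdot z}|z\ra$, where $x,z\in\mathbb Z_q^m$.

\medskip\noindent\textit{Data registers.} Let $U$ be the set of triples $u=(a,t,s)$ with $1\leq a<t\leq n$ and $1\leq s\leq F$. For each $u\in U$, party $a$ holds a $q$-level system $Q_u$, and every party $i\geq t$ holds a $q$-level system called a \textit{copy} of $u$. For a partition $Y$, put
\[
\Lambda_Y=\{(a,t,s)\in U:\ a=\min\uY,\ \ \max Y_1<t\leq\max\uY\}.
\]
Then $F\leq|\Lambda_Y|\leq q$.

\medskip\noindent\textit{Test registers.} A test is a triple $\tau=(Y,x^0,x^1)$, where $Y=Y_1|\cdots|Y_l$ and the vectors $x^0,x^1\in\mathbb Z_q^{\Lambda_Y}$ agree in fewer than $f(Y)$ coordinates. Each test has its own registers:
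\begin{itemize}
\item a \textit{key} qubit at every party outside $Y_{<l}$;
\item for $1\leq j\leq l-2$, a \textit{link} qubit at party $\max Y_j$ and a four-level \textit{tag} at party $\min Y_{j+1}$;
\item a \textit{box} of $N$ qubits at party $\max Y_{l-1}$;
\item a \textit{pad} of $N$ qubits at every party of $\uY$.
\end{itemize}

\noindent\textit{The components.} In the state $\rho_0$, a vector $z\in\mathbb Z_q^U$ is drawn uniformly, $Q_u$ and all copies of $u$ are in the state $|z_u\ra$, and all test registers are maximally mixed.

Let $\Theta$ be the set of tuples $\theta=(\tau,\kappa,v,z)$, where $\tau=(Y,x^0,x^1)$ is a test, $\kappa\in\{0,1\}$, $v\in\{\pm\sigma_x,\pm\sigma_z\}^{l-2}$ and $z\in\mathbb Z_q^U$. The state $\rho_\theta$ is prepared as follows.
\begin{itemize}
\item The systems $Q_u$ with $u\in\Lambda_Y$ are jointly in the Fourier state $|\hat x^\kappa\ra$. Every other data register belonging to a label $u\in U$ is in the state $|z_u\ra$.
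\item The keys of $\tau$ are in the state $|\kappa\ra$. Its $j$th link is in the state $(I+(-1)^\kappa v_j)/2$, and its $j$th tag records $v_j$ in the computational basis.
\item The pads of $\tau$ hold independent uniform strings $y_i$, $i\in\uY$, in the computational basis. Its box is in the state $|b\ra_\kappa$ with $b=\bigoplus_{i\in\uY}y_i$.
\item The registers of all other tests are maximally mixed.
\end{itemize}
For $0<\epsilon<1$, define the fully separable state
\begin{equation}\label{state}
\rho=(1-\epsilon)\rho_0+\frac{\epsilon}{|\Theta|}\sum_{\theta\in\Theta}\rho_\theta.
\end{equation}
The pad values are not part of $\theta$, so $|\Theta|$ does not depend on $N$. Neither does the entropy of the mixing weights,
\[
\Delta=h(\epsilon)+\epsilon\log|\Theta|,
\]
which tends to zero with $\epsilon$.

\subsection{The upper bound}

\begin{lemma}\label{l:upper}
For every $X$ there is a sequential von Neumann measurement $M$ such that $d_X(\rho_0,M)=f(X)\log q$ and $d_X(\rho_\theta,M)=0$ for all $\theta\in\Theta$.
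\end{lemma}

\begin{proof}
The weights $w_c$ of Lemma~\ref{l:weights} are integers between $0$ and $F$. Put
\[
T=\{(\min\uX,\ \min X_{c+1},\ s):\ 1\leq c<k,\ 1\leq s\leq w_c\}.
\]
Then $|T|=f(X)$, and
\begin{equation}\label{cover}
|T\cap\Lambda_Y|=\sum_{c\in\spn_X(Y)}w_c\geq f(Y)\qquad\text{for all }Y\dom X.
\end{equation}

Each of the blocks $X_1,\dots,X_{k-1}$ is measured in three stages. First, its data registers, keys, tags and pads are measured in the computational basis, except that the $Q_u$ with $u\in T$, which lie in $X_1$, are measured in the Fourier basis. Second, each link is measured in the eigenbasis of the operator shown by its tag if that tag lies in the same block, and in the computational basis otherwise. Third, each box is measured in the basis $\{|b\ra_{\kappa'}\}$, for a guess $\kappa'$ defined below. The three stages together form a measurement in an orthonormal basis of the block.

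Consider a test $\tau=(Y,x^0,x^1)$ whose box lies in $X_p$ with $p<k$. If $\uY\not\subseteq\uX$, put $\kappa'=0$. If $\uY\subseteq\uX$, then $Y_{<l}\subseteq X_{\leq p}$, and we use the first of the following rules that applies.
\begin{itemize}
\item[(1)] $X_{\leq p}\neq Y_{<l}$. Then $X_{\leq p}$ contains a key of $\tau$, and $\kappa'$ is its value.
\item[(2)] Some link of $\tau$ lies in the same block of $X$ as its tag. Then $\kappa'$ is defined by letting $(-1)^{\kappa'}$ be the eigenvalue found on that link.
\item[(3)] In the remaining case, $X_{\leq p}=Y_{<l}$, and $X$ separates $\max Y_j$ from $\min Y_{j+1}$ for all $j\leq l-2$. Hence $Y\dom X$. By Eq.~(\ref{cover}), there is $u\in T\cap\Lambda_Y$ with $x^0_u\neq x^1_u$. Put $\kappa'=1$ if the outcome on $Q_u$ is $x^1_u$, and $\kappa'=0$ otherwise.
\end{itemize}
In a state $\rho_\theta$ with test $\tau$, each of the three rules gives $\kappa'=\kappa$ with certainty.

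We now compute the losses. The state $\rho_\theta$ is a product over all registers, apart from the pads and the box of $\tau$. If $\uY\not\subseteq\uX$, one of these pads is traced out. The state on $\uX$ is then a full product and the loss is zero. If $\uY\subseteq\uX$, the joint state of the pads and the box is diagonal in a product basis, and those of them that are measured are measured in this basis. No choice of basis depends on their outcomes, so the other outcomes are independent of them. By the classical chain rule, $\sum_jS(X_j|M_{<j})=S(\uX)$, and the loss is again zero.

In $\rho_0$, the outcomes on the test registers are uniform and independent of the data, so the loss is a sum of contributions from the labels $u$. A label outside $T$ is always measured in the computational basis and contributes zero. For $u=(\min\uX,\min X_{c+1},s)\in T$, the Fourier outcome is independent of $z_u$, and the first copy of $u$ in $\uX$ lies in $X_{c+1}$. This label contributes $\log q$ to the $c$th bracket of Eq.~(\ref{d1}) and zero to the others. The total is $|T|\log q$.
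\end{proof}

\subsection{The lower bound}

We begin with a form of the locking effect~\cite{DHLST}. It says that POVMs which read a box well in the two bases must have elements of low fidelity.

\begin{lemma}\label{l:box}
Let $\{E^0_o\}$ and $\{E^1_o\}$ be POVMs on $N$ qubits with the same outcome set. Suppose that, for $\kappa=0,1$, measuring $|b\ra_\kappa$ with $\{E^\kappa_o\}$ gives $H(b|o)\leq L$ when $b$ is uniform. Then
\[
2^{-N}\sum_o\Big\|\sqrt{E^0_o}\sqrt{E^1_o}\Big\|_1\leq2^{-N/4}+4\sqrt{L/N}.
\]
\end{lemma}

\begin{proof}
For each $o$ and $\kappa$, let $P_\kappa$ project onto the span of those $|b\ra_\kappa$ whose posterior probability given $o$ is at least $2^{-N/4}$. Its rank is at most $2^{N/4}$. The two bases are mutually unbiased, so $\|P_0P_1\|\leq\|P_0P_1\|_2\leq2^{-N/4}$.

Put $R_\kappa=2^{-N/2}\sqrt{E_o^\kappa}$, suppressing the index $o$. Then $\sum_o\|R_\kappa\|_2^2=1$. Markov's inequality, applied to $-\log\Pr(b|o)$, gives
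\[
\sum_o\|R_\kappa(I-P_\kappa)\|_2^2\leq4L/N.
\]
Inserting $I=P_0P_1+(I-P_0)+P_0(I-P_1)$ between $R_0$ and $R_1$, we get
\[
\|R_0R_1\|_1\leq2^{-N/4}\|R_0\|_2\|R_1\|_2+\|R_0(I-P_0)\|_2\|R_1\|_2+\|R_0\|_2\|(I-P_1)R_1\|_2.
\]
Now sum over $o$ and use the Cauchy--Schwarz inequality.
\end{proof}

For the links we use the following fact. If $J^0,J^1\geq0$ act on a qubit and $v$ is uniform on $\{\pm\sigma_x,\pm\sigma_z\}$, then
\begin{equation}\label{link}
\EE_v\sqrt{\Tr\Big[J^0\,\frac{I+v}2\Big]\Tr\Big[J^1\,\frac{I-v}2\Big]}\ \geq\ \frac18\cdot\frac{\sqrt{\Tr J^0\,\Tr J^1}}2.
\end{equation}
To see this, note that a Bloch vector has a component below $-3/4$ along at most one of the four directions. So each trace on the left falls below $\frac18\Tr J^\kappa$ for at most one $v$, and at least two values of $v$ are good for both traces.

From now on, fix $X$ with $f(X)\geq1$ and an arbitrary sequential measurement $M$ for $X$. Write $\Lambda=\Lambda_X$, and let $Q_\Lambda$ be the collection of the $Q_u$ with $u\in\Lambda$. The block $X_1$ contains $Q_\Lambda$ but no copy of any $u\in\Lambda$. In $\rho_0$, its other registers are therefore independent of $z_\Lambda$, and $M_1$ induces a POVM $\{\bar E_m\}$ on $Q_\Lambda$.

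\begin{lemma}\label{l:test}
Suppose that $d_X(\rho_\theta,M)\leq L$ for all $\theta\in\Theta$. Then every test of the form $\tau=(X,x^0,x^1)$ satisfies
\[
\sum_m|\la\hat x^0|\bar E_m|\hat x^1\ra|\leq\gamma,\qquad\text{where}\quad\gamma=8^n\big(2^{-N/4}+4\sqrt{L/N}\big).
\]
\end{lemma}

\begin{proof}
Keys, links, tags, pads and the box all refer to $\tau$ in this proof. Let $y'$ and $y''$ be the pad values in $X_{<k}$ and in $X_k$. Since $X_k$ is nonempty, $b$ is uniform and independent of $y'$. The outcome $M$ depends on $y''$ only through $(y',b)$. In $\rho_\theta$, the registers of $X_k$ other than its pads are uncorrelated with the rest. The last bracket of Eq.~(\ref{d1}) therefore gives
\[
L\geq H(y''|M)-H(y''|y',b)\geq H(y''|M,y')-H(y''|M,y',b)=H(b|M,y').
\]

Now let $v$ and $z$ be uniform as well, and put $\xi=(z,y')$. For each $\kappa$, the record $o=(v,\xi,M)$ is the outcome of a POVM $\{E_o^\kappa\}$ applied to the box state $|b\ra_\kappa$, and $H(b|o)\leq L$. By Lemma~\ref{l:box},
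\begin{equation}\label{phi}
\Phi:=2^{-N}\sum_o\Big\|\sqrt{E^0_o}\sqrt{E^1_o}\Big\|_1\leq2^{-N/4}+4\sqrt{L/N}.
\end{equation}

It remains to bound $\Phi$ from below. Let $R$ be the box if $k=2$, and the first link if $k\geq3$. The block $X_1$ holds no key and no tag. So for fixed $\xi$, the measurement $M_1$ induces a POVM $\{G_m\}$ on $Q_\Lambda R$ that depends on neither $\kappa$ nor $v$. Define the operators $G_m^{\kappa\kappa'}=\la\hat x^\kappa|G_m|\hat x^{\kappa'}\ra$ on $R$. Since $R$ is maximally mixed in $\rho_0$,
\begin{equation}\label{avg}
\la\hat x^0|\bar E_m|\hat x^1\ra=\EE_\xi\,\frac{\Tr G_m^{01}}{\dim R}.
\end{equation}
Positivity of $G_m$ means that $G_m^{01}=\sqrt{G_m^{00}}\,\Gamma\sqrt{G_m^{11}}$ for some contraction $\Gamma$. Hence
\begin{equation}\label{offdiag}
|\Tr G_m^{01}|\leq\Big\|\sqrt{G_m^{00}}\sqrt{G_m^{11}}\Big\|_1\leq\sqrt{\Tr G_m^{00}\,\Tr G_m^{11}}.
\end{equation}

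If $k=2$, then $E_o^\kappa=\Pr(\xi)\,G_m^{\kappa\kappa}$. Eqs.~(\ref{avg}) and (\ref{offdiag}) give $\sum_m|\la\hat x^0|\bar E_m|\hat x^1\ra|\leq\Phi$, as required.

Let $k\geq3$. The blocks $X_2,\dots,X_{k-1}$ hold no key and no part of $Q_\Lambda$. Given $v$ and $\xi$, the outcomes $m_1,\dots,m_{k-2}$ thus have probability
\[
\pi_\kappa=\prod_{j=1}^{k-2}\Tr\Big[J_j^\kappa\,\frac{I+(-1)^\kappa v_j}2\Big].
\]
Here $J_1^\kappa=G_{m_1}^{\kappa\kappa}$. For $j\geq2$, the operator $J_j^0=J_j^1$ is the element with outcome $m_j$ of the POVM that $M_j$ induces on the $j$th link. That POVM depends only on $\xi$, $v_{j-1}$ and $m_1,\dots,m_{j-1}$. In the same way, $M_{k-1}$ induces a POVM $\{B_{m_{k-1}}\}$ on the box that does not depend on $\kappa$. Therefore $E_o^\kappa=\Pr(v,\xi)\,\pi_\kappa B_{m_{k-1}}$, and
\[
\Phi=\EE_\xi\,\EE_v\sum_{m_1,\dots,m_{k-2}}\sqrt{\pi_0\pi_1}.
\]
For $j=k-2,\dots,2$ in turn, average over $v_j$ using Eq.~(\ref{link}), and then sum over $m_j$. Since $\sum_{m_j}\Tr J_j^0=2$, each step replaces the last factor by a number that is at least $1/8$. Applying Eq.~(\ref{link}) once more to $v_1$, and then Eqs.~(\ref{offdiag}) and (\ref{avg}), we obtain
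\[
\Phi\geq8^{-(k-2)}\,\EE_\xi\sum_m\frac{\sqrt{\Tr G_m^{00}\,\Tr G_m^{11}}}2\geq8^{-(k-2)}\sum_m|\la\hat x^0|\bar E_m|\hat x^1\ra|.
\]
Together with Eq.~(\ref{phi}), this proves the lemma.
\end{proof}

\begin{lemma}\label{l:lower}
Under the hypothesis of Lemma~\ref{l:test},
\[
d_X(\rho_0,M)\geq-\log\big(q^{-f(X)}+\gamma\big).
\]
\end{lemma}

\begin{proof}
Merging the blocks $X_2,\dots,X_k$ as in the proof of Proposition~\ref{p:valid} gives
\[
d_X(\rho_0,M)\geq I(X_1:X_{>1})-I(M_1:X_{>1}).
\]
Let $\Lambda'$ be the set of labels $u$ that have registers in both $X_1$ and $X_{>1}$. In $\rho_0$ the right-hand side equals $H(z_{\Lambda'}|M_1)$. The party $\max\uX$ holds a copy of every $u\in\Lambda$, so $\Lambda\subseteq\Lambda'$ and
\[
d_X(\rho_0,M)\geq H(z_\Lambda|M_1).
\]

Put $r=f(X)$. Choose distinct elements $\beta_u\in\mathbb Z_q$ for $u\in\Lambda$, and define $\zeta\in\mathbb Z_q^r$ by
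\[
\zeta_i=\sum_{u\in\Lambda}\beta_u^{\,i}z_u,\qquad 0\leq i<r.
\]
For nonzero $\nu\in\mathbb Z_q^r$ we have $\nu\cdot\zeta=e\cdot z_\Lambda$, where $e_u=\sum_i\nu_i\beta_u^{\,i}$. A nonzero polynomial of degree less than $r$ has fewer than $r$ roots, so $e$ has fewer than $r$ zero coordinates. Consequently $(X,x,x+e)$ is a test for every $x\in\mathbb Z_q^\Lambda$. Moreover,
\[
\varphi_m(\nu):=\EE\big[\omega^{\nu\cdot\zeta}\,\mathbf 1_{M_1=m}\big]=q^{-|\Lambda|}\sum_{z_\Lambda}\omega^{e\cdot z_\Lambda}\la z_\Lambda|\bar E_m|z_\Lambda\ra=q^{-|\Lambda|}\sum_x\la\hat x|\bar E_m|\widehat{x+e}\ra.
\]
Lemma~\ref{l:test} now gives $\sum_m|\varphi_m(\nu)|\leq\gamma$ for $\nu\neq0$, while $\sum_m\varphi_m(0)=1$. By Fourier inversion,
\[
\sum_m\max_\zeta\Pr(m,\zeta)\leq q^{-r}\sum_\nu\sum_m|\varphi_m(\nu)|\leq q^{-r}+\gamma.
\]
Conditional entropy is at least conditional min-entropy, so
\[
H(z_\Lambda|M_1)\geq H(\zeta|M_1)\geq-\log(q^{-r}+\gamma).\qedhere
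\]
\end{proof}

\subsection{Completion of the proofs}

\begin{proof}[Proof of Proposition~\ref{p:real}]
Take $\rho$ as in Eq.~(\ref{state}). Lemmas~\ref{l:mix} and~\ref{l:upper} give
\[
D_X(\rho)\leq f(X)\log q+n\Delta.
\]
For the lower bound we may assume that $f(X)\geq1$, and we need only consider sequential measurements with $d_X(\rho,M)\leq f(X)\log q$. By Lemma~\ref{l:mix},
\[
(1-\epsilon)\,d_X(\rho_0,M)+\frac\epsilon{|\Theta|}\sum_\theta d_X(\rho_\theta,M)\leq d_X(\rho,M)+\Delta.
\]
All the losses are nonnegative. So the hypothesis of Lemma~\ref{l:test} holds with
\[
L=|\Theta|(F\log q+\Delta)/\epsilon,
\]
which does not depend on $N$. By Lemma~\ref{l:lower},
\[
d_X(\rho,M)\geq-(1-\epsilon)\log\big(q^{-f(X)}+\gamma\big)-\Delta.
\]
Choose $\epsilon$ so small that $n\Delta+\epsilon F\log q\leq\eta/2$. With $\epsilon$ fixed, $\gamma\to0$ as $N\to\infty$, uniformly in $X$ and $M$. Any sufficiently large $N$ then gives the claim.
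\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:cone}]
The inclusion $\Sigma_n\subseteq K_n$ is Proposition~\ref{p:valid}. Call a vector $g$ \textit{approximable} if, for every $\eta>0$, some fully separable state satisfies
\begin{equation}\label{approx}
g-\eta\leq\tilde D(\rho)\leq D(\rho)\leq g+\eta
\end{equation}
in each coordinate. The approximable vectors include $0$, and they form a convex set by Eq.~(\ref{flag}). For integer $f\in K_n$, they include $f\log q$ for arbitrarily large $q$ by Proposition~\ref{p:real}, and hence the whole ray through $f$. A rational polyhedral cone is generated by finitely many integer vectors. So every vector in $K_n$ is approximable.

Now let $f\in\operatorname{int}K_n$. Choose a full-dimensional simplex in $K_n$ that contains a closed sup-norm ball $\mathcal B$ with center $f$ and radius $\eta>0$. For each vertex, fix a fully separable state that approximates it within $\eta$ in the sense of Eq.~(\ref{approx}). For $g\in\mathcal B$, let $\rho(g)$ be the flagged mixture of these states, weighted by the barycentric coordinates of $g$. By Eq.~(\ref{flag}), $\|D(\rho(g))-g\|_\infty\leq\eta$.

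The states $\rho(g)$ act on one fixed space, so the map
\[
g\mapsto f+g-D(\rho(g))
\]
is continuous, and it sends $\mathcal B$ into itself. By Brouwer's theorem it has a fixed point, and at that point $D(\rho(g))=f$. The same argument applies to $\tilde D(\rho(g))$, which is affine in $g$ by Eq.~(\ref{flag}). Finally, $K_n$ is the closure of its interior.
\end{proof}

\section{The coarser relation of global quantum discord}\label{s:gqd}

The GQD $D_{X_1:\cdots:X_k}$ is the least decrease of $I(X_1:\cdots:X_k)=\sum_jS(X_j)-S(\uX)$ under independent von Neumann measurements on all blocks. Its completeness, meaning monotonicity under discarding and merging blocks, is also left conditional in Ref.~\cite{GHZ}. This already follows from a decomposition of Liu \textit{et al.}~\cite[Theorem~2]{Liu}, and we record the argument only for comparison. We have
\[
I(X_1:\cdots:X_k)=I(X_1:\cdots:X_i)+I(X_{\leq i}:X_{i+1}:\cdots:X_k).
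\]
Local measurements on all blocks are admissible for both terms on the right. Hence
\[
D_{X_1:\cdots:X_k}\geq D_{X_1:\cdots:X_i}+D_{X_{\leq i}:X_{i+1}:\cdots:X_k}.
\]
By symmetry, any subfamily of blocks can play the role of $X_1,\dots,X_i$. So GQD is complete, whereas MQD is not. By Ref.~\cite{GHZ} and Proposition~\ref{p:three}, neither is completely monogamous in the original sense, and that property gives no reason to prefer MQD.

\section{Conclusions and discussions}\label{s:con}

\begin{table}[h]
\caption{Relations for the MQD of $n$ ordered parties. In the second row, $Y\dom X$.}\label{tab}
\begin{center}\small
\begin{tabular}{lll}\hline\hline
Relation & Ref.~\cite{GHZ} & This work\\ \hline
$D_X\geq D_Y$ & Partly proved, partly conjectured & Iff $Y\dom X$\\
$D_X=D_Y\Rightarrow D_Z=0$ & Conditional, for $Z\in\Xi(X-Y)$ & Iff $Z\dom X$, spans disjoint\\
Power inequalities & Conditional, state-dependent power & Classified (Theorem~\ref{th:ineq})\\
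All continuous inequalities & Not considered & Those valid on $K_n$\\
\hline\hline
\end{tabular}
\end{center}
\end{table}

We have described how MQD can be distributed among any number of ordered parties (see Table~\ref{tab}). Nonnegativity and the rules of merging, discarding and splitting generate every continuous inequality that holds in all dimensions, for von Neumann measurements and for POVMs alike. Separable states already fill the interior of the resulting cone. Complete monogamy in its original form is false, and Theorem~\ref{th:dis} gives the exact statement that replaces it.

Some questions remain. We have not determined which boundary points of $K_n$ are attained, and Remark~\ref{r:closure} shows that some are not. Our construction uses very large local dimensions. In a fixed dimension further relations hold, although Theorems~\ref{th:ineq} and~\ref{th:dis} are unchanged. The analogous cones for GQD, and for MQD when different orderings of the parties are compared with each other, are also open.

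\end{document}
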